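\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\gp}{\gamma\cdot p}

\begin{document}

\title{A convergent expansion for the quark and pion effective couplings of the global color model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective action for pions and constituent quarks is derived from the global color model to all orders in the fields, at leading order in $1/N_c$. The pion keeps its internal structure, and all heavier quark-antiquark modes are integrated out without truncation. The gluon kernel may be any positive regulated kernel that breaks chiral symmetry dynamically. The expansion in pion derivatives, current quark mass and quark bilinears is proved to converge. Its $n$-th coefficient is bounded by $C\varepsilon_0^{-n}$ at all Euclidean momenta, uniformly in the chiral limit, and the amplitude of the pion field is unrestricted. The derivative expansion has a factorial error bound, so that an optimally truncated local model is exponentially accurate. If the pion is also integrated out, the radius of convergence in the sources falls to exactly the current quark mass. The leading terms have the form of Weinberg's large $N_c$ Lagrangian, with unit vector coupling and an axial coupling given by a convergent series.
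\end{abstract}

\section{Introduction}

Much of low energy hadron physics can be described by pions coupled to constituent quarks \cite{MG,Weinberg}. The Lagrangians used for this purpose are the first terms of infinite series. Symmetry fixes neither all their coefficients nor the size of the omitted terms, and both should follow from QCD. A tractable intermediate step is the global color model \cite{GCM,Tandy}, in which color currents $J^a_\mu=\bar\psi\gamma_\mu\frac{\lambda^a}{2}\psi$ interact through a dressed gluon propagator. In Euclidean space,
\begin{equation}\label{Z}
Z=\int\mathcal D[\bar\psi,\psi]\exp\Big\{-\int_x\bar\psi(\gamma\cdot\partial+m)\psi
-\frac{g^2}{2}\int_{x,y}J^a_\mu(x)\tilde D_{\mu\nu}(x-y)J^a_\nu(y)\Big\}.
\end{equation}

The pion sector of this model has been expanded to fourth order in momenta \cite{GCM,FM}. A formal definition of the chiral Lagrangian in terms of bilocal fields was given in Ref.~\cite{WKWX}. Braghin \cite{B16} introduced constituent quarks as a background field and expanded the quark determinant. He obtained the Lagrangian of Ref.~\cite{Weinberg}, together with symmetry breaking terms and couplings of Nambu--Jona-Lasinio (NJL) type. That calculation treats the pion as structureless, drops the vector and axial auxiliary fields, and retains the lowest terms in fields and derivatives. It raises the question of convergence, and a later paper notes that the validity of the expansion has not been proved directly \cite{B24}. Convergence has been examined numerically for one perturbation, a constant current mass \cite{Meissner,Chang}. I know of no bound on the higher couplings.

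The present work removes these three approximations and answers the convergence question at leading order in $1/N_c$. With the pion kept as an explicit field, the series of effective couplings converges, with a radius independent of $m$ (Theorem~\ref{T1}). Its derivative expansion has a controlled remainder, which can be made exponentially small (Theorem~\ref{T2}). Without an explicit pion the radius is exactly $m$ (Theorem~\ref{T3}). The coupling $g$ is not assumed to be small. The main difficulty is to exclude singularities of the polarization series, other than the pion pole, in all channels and at all Euclidean momenta.

Section~\ref{S2} introduces the bilocal field and defines the pion field and the effective action. Section~\ref{S3} proves the three results and extracts the leading couplings. A summary closes the paper.

\section{Bilocal fields and the pion}\label{S2}

There are two flavors and the Dirac matrices are Hermitian. Write $\int_q=\int d^4q/(2\pi)^4$ and $\langle X\rangle=\frac14\tr_{\rm Dirac}X$, and let $*$ denote convolution with this measure. The kernel, including $g^2$ and the color factor, is
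\begin{equation}
D_{\mu\nu}(k)=d_T(k^2)\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)+d_L(k^2)\frac{k_\mu k_\nu}{k^2},
\qquad d=3d_T+d_L .
\end{equation}
The first of two assumptions is the following.

\medskip\noindent
{\bf (A)} $d_T>0$ almost everywhere, $d_L\ge0$, and $d$ is bounded and integrable.
\medskip

\noindent
Landau and Feynman-like gauges are both allowed. A perturbative tail must be regulated.

\subsection{Background quarks and the vacuum}

Define the linear map
\begin{equation}
\eta[X](x,y)=D_{\mu\nu}(x-y)\,\gamma_\mu X(x,y)\gamma_\nu .
\end{equation}
In momentum space it is a convolution in the quark momentum. Diagonalizing $D$ shows that $|D_{\mu\nu}\gamma_\mu X\gamma_\nu|\le d\,|X|$ in any unitarily invariant matrix norm, and that $\langle\eta[X]\rangle=d*\langle X\rangle$.

As in Ref.~\cite{B16}, the constituent quark is a background field $\psi_1$. It enters through the color-summed bilinear $j(x,y)=N_c^{-1}\psi_1(x)\bar\psi_1(y)$, which is treated as a commuting source. The usual color singlet bosonization \cite{GCM}, with auxiliary field $\eta[G]$, gives
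\begin{equation}\label{I}
\frac{I}{N_c}=-\Tr\ln(\mathcal D+\eta[G])+\tfrac12\Tr G\,\eta[G]-\Tr(\mathcal D+\eta[G])\,j,
\end{equation}
where $\mathcal D=i\gp+m$. At leading order in $1/N_c$ one takes the stationary point
\begin{equation}\label{model}
G=S+j,\qquad S^{-1}=\mathcal D+\eta[G].
\end{equation}
All Dirac and flavor components of $G$ are kept. The second assumption is that chiral symmetry is dynamically broken.

\medskip\noindent
{\bf (B)} For $m=0$ and $j=0$, Eq.~\eqref{model} has a bounded solution $S_0(p)=(i\gp\,A+B)^{-1}$, where $A$ and $B$ are real functions of $p^2$ and $B>0$.
\medskip

\noindent
This is the vacuum used in applications of the model \cite{Tandy}. Existence results for related kernels are given in Ref.~\cite{ARoberts}.

Put $s=(p^2A^2+B^2)^{-1/2}$ and $\rho=s^2B$. Then $S_0/s$ is unitary, $\gamma_5S_0\gamma_5=S_0^\dagger$, and
\begin{equation}\label{gap}
B=d*\rho .
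\end{equation}
Since $d$ is integrable, $\eta[S_0]$ is bounded and uniformly continuous. Hence $S_0$ is uniformly continuous, $s\le C/(1+|p|)$, and $A\to1$ at infinity. Moreover $\rho$ is integrable. Indeed $s^2\in L^3$, so H\"older's inequality and Eq.~\eqref{gap} give in turn $\rho,B\in L^3$, then $\rho,B\in L^{3/2}$, and finally $\rho\in L^1$.

\subsection{Chiral frame and definition of the pion field}

Let $\xi_{R,L}(x)$ be invertible flavor matrices and $P_{R,L}=(1\pm\gamma_5)/2$. Set
\begin{equation}
U=\xi_L^{-1}\xi_R,\qquad \Omega=\xi_RP_R+\xi_LP_L,\qquad \bar\Omega=\xi_L^{-1}P_R+\xi_R^{-1}P_L .
\end{equation}
Real pion fields correspond to $U\in U(2)$. The singlet is included because it is also a Goldstone boson at this order in $1/N_c$.

Since $\bar\Omega\gamma_\mu\Omega=\gamma_\mu$, the substitution $G\to G'=\Omega G\bar\Omega$, and likewise for $S$ and $j$, leaves the form of Eq.~\eqref{model} unchanged. It replaces $\mathcal D$ by $i\gp+V$, where
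\begin{equation}\label{V}
V=i\gamma_\mu(v_\mu+\gamma_5a_\mu)+\chi,\quad
v_\mu+\gamma_5a_\mu=-i\Omega\partial_\mu\Omega^{-1},\quad
\chi=m\,\bar\Omega^{-1}\Omega^{-1}.
\end{equation}

Following the idea of Ref.~\cite{WKWX}, $U$ will be the phase of the local chiral order parameter. Here that quantity is smoothed, to make it finite. Fix $\Lambda>0$, let $r(p)=(1+p^2/\Lambda^2)^{-2}$, and define
\begin{equation}
\mathcal G(x)=\Omega(x)\,(rGr)(x,x)\,\bar\Omega(x)=(RG'\bar R)(x,x),
\end{equation}
with $R=r(p+v+\gamma_5a)$ and $\bar R=r(p+v-\gamma_5a)$. The scalar and pseudoscalar densities in the rotated frame are the flavor matrices
\begin{equation}
\sigma(x)=\langle\mathcal G(x)\rangle,\qquad c(x)=\langle\gamma_5\mathcal G(x)\rangle .
\end{equation}
In the vacuum $c=0$ and $\sigma=\sigma_0=\int_p r^2\rho>0$.

Put $\Phi_{R,L}=\langle P_{R,L}(rGr)(x,x)\rangle$. The condition $c=0$ reads $U\Phi_R=\Phi_LU^{-1}$. If the spectrum of $\Phi_L\Phi_R$ lies in the right half plane, it is solved by
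\begin{equation}\label{polar}
U=(\Phi_L\Phi_R)^{1/2}\Phi_R^{-1}.
\end{equation}

\subsection{Integrating out the heavy modes}

The condition $c=0$ is imposed with a Gaussian weight, as in block spin transformations \cite{BW}. Define
\begin{equation}
\Pi[G']=\bar R\,\gamma_5c\,R,\qquad\text{so that}\qquad \Tr G'\,\Pi[G']=4\int_x\tr c^2 .
\end{equation}
Replace $\eta$ by $\eta+\kappa\Pi$ in Eq.~\eqref{I}, with $\kappa>0$, and let $\Gamma[U,j]$ be the stationary value with respect to $G$. From now on the primes are dropped. The stationarity equation in the rotated frame is
\begin{equation}\label{main}
S^{-1}=i\gp+V+\eta[S+j]+\kappa\,\Pi[S+j].
\end{equation}

Vary the pion field by $\delta\xi_R=\alpha\xi_R$ and $\delta\xi_L=-\alpha\xi_L$, keeping the unrotated $G$ and $j$ fixed. Then $\delta\mathcal G=\{\alpha\gamma_5,\mathcal G\}$ and $\delta c=\{\alpha,\sigma\}$. At the stationary point the three terms of Eq.~\eqref{I} together change by $-2\kappa\,\delta\!\int\tr c^2$. Including an independent variation of $j$,
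\begin{equation}\label{dG}
\frac{\delta\Gamma}{N_c}=-\Tr\big(S^{-1}\delta j\big)-4\kappa\int_x\tr\big(\alpha\{\sigma,c\}\big).
\end{equation}

The determinant in Eq.~\eqref{I} is ultraviolet divergent, but $S^{-1}$, $\sigma$ and $c$ will be finite. Equations \eqref{main} and \eqref{dG} are therefore taken as the definition of the effective action. The couplings that contain quarks are the Taylor coefficients of $S^{-1}$, and the pion field equation is generated by $\{\sigma,c\}$. The rotation is only a change of unknown in an operator equation, so no Jacobian arises.

This construction does not change the model. It will be shown that $\Gamma$ is stationary in $U$ exactly when $c=0$. Then $\Pi=0$, and Eq.~\eqref{main} is the original Eq.~\eqref{model}. Conversely, a solution of Eq.~\eqref{model} solves Eq.~\eqref{main} in the frame \eqref{polar}. Thus $\kappa$ and $\Lambda$ affect only the action away from its stationary points.

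\section{Quark and pion couplings to all orders}\label{S3}

Operators are expanded in the transferred momentum $P$, with a countable set of modes:
\begin{equation}
X=\sum_Pe^{iP\cdot x}X_P(p),\qquad \|X\|=\sum_P\sup_p|X_P(p)| .
\end{equation}
Periodic fields in a box of any size are included. The components of a product are
\[
(XY)_P(p)=\sum_{P'}X_{P-P'}(p+P')\,Y_{P'}(p),
\]
so these operators form a Banach algebra.

Let $\|X\|_t$ be the same sum with the $L^t$ norm in place of the supremum. These norms obey H\"older's inequality, and $\|X\|_1$ bounds the sum of the Fourier coefficients of $X(x,x)$. For plane wave quarks each $j_P$ is a finite measure, and $\|j\|_1$ is defined by total variation. Then $\|\eta[j]\|\le\|j\|_1\sup d$.

The fields $b=(v,a,\chi,j)$ are treated as independent complex variables, with
\begin{equation}
\|b\|=\sum_\mu(\|v_\mu\|+\|a_\mu\|)+\|\chi\|+\Lambda^{-2}\|j\|_1 .
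\end{equation}
For $\xi_{R,L}(x)=\hat\xi_{R,L}(Qx)$ with fixed smooth periodic profiles, the first three fields contribute $O(Q)+O(m)$. This holds for any amplitude of the profiles.

\subsection{The polarization kernel}

Write $S^{-1}=S_0^{-1}+\Delta$. The part of Eq.~\eqref{main} that is linear in $\Delta$ at $b=0$ is
\begin{equation}\label{Ldef}
\cL\Delta=\Delta+(\eta+\kappa\Pi_0)[S_0\Delta S_0],
\end{equation}
where $\Pi_0$ is $\Pi$ at $v=a=0$. It acts separately on each momentum $P$ and each flavor entry. Put $\Delta_P=Y\gamma_5$ and
\[
X(q)=S_0(q+P)\,Y(q)\,S_0(q)^\dagger,\qquad \varphi_P(q)=r(q+P)\,r(q).
\]
Since $\eta[X\gamma_5]=-\eta[X]\gamma_5$, the operator $\cL$ acts on $Y$ as $1-K_P+\kappa N_P$, where
\begin{equation}
K_PY=\eta[X],\qquad N_PY=\varphi_P\int_q\varphi_P\langle X\rangle .
\end{equation}

Here $K_P$ is the ladder Bethe--Salpeter kernel for all sixteen Dirac structures. It acts on bounded matrix functions. It maps the unit ball to an equicontinuous family that decays uniformly at infinity, so it is compact. It is norm continuous in $P$, and $\|K_P\|\le C/(1+|P|)$. The operators $N_P$ are norm continuous and uniformly bounded. Equation~\eqref{gap} says that $K_0B=B$, which is the Goldstone mode.

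The following lemma shows that no other mode is soft. Its first step adapts the Perron--Frobenius argument used for the Dyson equation of random matrices \cite{AEK}.

\begin{lemma}\label{L1}
If $K_PY=\lambda Y$ with $Y\ne0$ and $|\lambda|\ge1$, then $P=0$, $\lambda=1$, and $Y$ is a constant multiple of $B$. The functional $\ell(Y)=\int_p\rho\langle Y\rangle$ satisfies $\ell K_0=\ell$, and $K_0$ has spectral radius less than one on $\ker\ell$.
\end{lemma}

\begin{proof}
Use the norm $|Y|^2=\langle Y^\dagger Y\rangle$. Put $u(p)=s(p+P)s(p)$ and $h(p)=[B(p+P)B(p)]^{1/2}$. Then $|X|=u|Y|$, and $uh=[\rho(p+P)\rho(p)]^{1/2}$ is integrable. The triangle inequality, and the Cauchy--Schwarz inequality with Eq.~\eqref{gap}, give
\begin{equation}\label{two}
|\lambda||Y|\le d*(u|Y|),\qquad d*(uh)\le h .
\end{equation}
Since $d$ is even,
\[
|\lambda|\int uh|Y|\le\int uh\;d*(u|Y|)=\int u|Y|\;d*(uh)\le\int uh|Y| .
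\]
Hence $|\lambda|=1$, and the first relation in \eqref{two} is an equality. It holds at every $p$ by continuity, so $Y$ vanishes nowhere. The second relation is then also an equality.

Equality in the Cauchy--Schwarz inequality requires $\rho(q+P)$ to be a constant multiple of $\rho(q)$. Integration shows that the constant is one. A positive integrable function cannot be periodic, so $P=0$.

Now write $\hat Y=Y/|Y|$ and $\hat X=X/|X|$, and fix $p$. Equality in the triangle inequality, together with $d_T>0$, implies for almost every $q$ that
\begin{equation}\label{rigid}
(\gamma\cdot e)\,\hat X(q)\,(\gamma\cdot e)=\lambda\hat Y(p)
\quad\text{for all unit vectors } e\perp p-q .
\end{equation}
Comparing two such vectors shows that $\hat Y(p)$ commutes with $(\gamma\cdot e)(\gamma\cdot e')$. The admissible directions of $p-q$ are dense, so $\hat Y(p)$ commutes with every $\gamma_\mu\gamma_\nu$. Therefore $\hat Y(p)=y_0(p)+y_5(p)\gamma_5$.

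By Eq.~\eqref{rigid}, $\hat X(q)=\lambda[y_0(p)-y_5(p)\gamma_5]$ for almost every $q$. Thus $y_0$ and $y_5$ are constants. The definition of $X$ gives instead $\hat X=y_0+y_5w^2\gamma_5$, where $w=S_0/s$. It follows that
\[
y_0=\lambda y_0,\qquad y_5w^2=-\lambda y_5 .
\]
The matrix $w^2$ contains the term $-2is^2AB\,\gamma\cdot q$, which is nonzero at large $q$. Hence $y_5=0$ and $\lambda=1$.

Every eigenfunction with $\lambda=1$ is therefore a scalar function without zeros. One can subtract a multiple of $B$ from $Y$ so that the difference vanishes at one point. The difference must then vanish identically.

Finally, $\ell(K_0Y)=\int\rho\;d*(s^2\langle Y\rangle)=\int Bs^2\langle Y\rangle=\ell(Y)$. Since $\ell(B)>0$, the invariant subspace $\ker\ell$ is a complement of $B$. It contains no eigenvector with $|\lambda|\ge1$, and compactness gives the last statement.
\end{proof}

\begin{lemma}\label{L2}
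There is $\kappa_0>0$ such that $\cL$ has a bounded inverse for every $0<\kappa\le\kappa_0$.
\end{lemma}

\begin{proof}
It suffices to bound $(1-K_P+\kappa N_P)^{-1}$ uniformly in $P$. By Lemma~\ref{L1}, $1$ is an isolated simple eigenvalue of $K_0$. For small $P$ and $\kappa$, the operator $K_P-\kappa N_P$ therefore has exactly one spectral point $\lambda(P,\kappa)$ in a small disc around $1$. It is jointly continuous, and holomorphic in $\kappa$ \cite{Kato}. First order perturbation theory gives
\[
\partial_\kappa\lambda(0,0)=-\frac{\ell(N_0B)}{\ell(B)}=-\frac{\sigma_0^2}{\int\rho B}\equiv-\nu<0 .
\]
By Cauchy's formula $\partial_\kappa\lambda$ is jointly continuous. Thus $\re\partial_\kappa\lambda\le-\nu/2$ for $|P|\le P_0$ and $0\le\kappa\le\kappa_1$, with suitable $P_0,\kappa_1>0$.

Lemma~\ref{L1} gives $\re\lambda(P,0)\le1$, so $\re\lambda(P,\kappa)\le1-\nu\kappa/2$. The inverse therefore exists for $|P|\le P_0$ and $0<\kappa\le\kappa_1$. At fixed $\kappa$ it is bounded on this compact set of momenta.

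For $|P|\ge P_0$, the operator $1-K_P$ is invertible by Lemma~\ref{L1}. Its inverse is uniformly bounded, because $K_P$ is continuous and tends to zero at infinity. Adding $\kappa N_P$ preserves this property for small $\kappa$.
\end{proof}

\subsection{Expansion in the fields}

Fix $\kappa\in(0,\kappa_0]$. All constants below depend only on $D$, $S_0$, $\Lambda$ and $\kappa$. In particular they do not depend on $m$, which is part of $b$.

\begin{theorem}\label{T1}
Under (A) and (B) there are $\varepsilon_0,C>0$ such that, for $\|b\|<\varepsilon_0$, Eq.~\eqref{main} has the solution
\begin{equation}\label{series}
S^{-1}=S_0^{-1}+\sum_{n\ge1}T_n(b,\dots,b),\qquad
\|T_n(b_1,\dots,b_n)\|\le C\,\varepsilon_0^{-n}\prod_{i=1}^n\|b_i\| ,
\end{equation}
where $T_n$ is $n$-linear. It is the only solution with $\Delta$ in a fixed ball around zero. The densities $c$ and $\sigma-\sigma_0$ have expansions with bounds of the same form. The action $\Gamma$ is stationary in $U$ if and only if $c=0$.
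\end{theorem}

\begin{proof}
Subtracting the vacuum equation turns Eq.~\eqref{main} into $\cL\Delta=\cF(\Delta,b)$, with
\begin{equation}\label{F}
\cF=V+\eta[S-S_0+S_0\Delta S_0+j]+\kappa\Pi[S+j]+\kappa\Pi_0[S_0\Delta S_0]
\end{equation}
and $S=S_0\sum_{k\ge0}(-\Delta S_0)^k$. To expand $\Pi$, put $\omega=(\Lambda^2+p^2)^{1/2}$ and $W=v+\gamma_5a$. Then
\[
R=\Lambda^4\big[\omega^{-1}(1+E)^{-1}\omega^{-1}\big]^2,\qquad
E=\omega^{-1}(p\cdot W+W\cdot p+W^2)\,\omega^{-1},
\]
and the same holds for $\bar R$ with $a\to-a$.

Both $\omega^{-1}$ and $p_\mu\omega^{-1}$ are bounded, so $(1+E)^{-1}$ has a convergent geometric series for small $\|b\|$. Each term of $R$ contains four explicit factors $\omega^{-1}\in L^8$. The series for $R$ and $\bar R$ therefore converge in both $\|\cdot\|$ and $\|\cdot\|_2$. The inequality
\[
\|R(S+j)\bar R\|_1\le\|R\|_2\|S\|\|\bar R\|_2+\|R\|\|j\|_1\|\bar R\|
\]
then controls the series for $c$, $\sigma$ and $\Pi$, term by term.

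Consequently $\cF=\sum_{n\ge1}\cF_n$, where $\cF_n$ is $n$-linear in the pair $(\Delta,b)$. With the norm $\|\Delta\|+\|b\|$ on pairs, $\cF_n$ has norm at most $C_1C_2^{n-1}$ for some constants $C_1,C_2$. There is no constant term because $\Pi_0[S_0]=0$, and $\cF_1$ depends only on $b$.

The equation $\Delta=\cL^{-1}\cF(\Delta,b)$ now determines the $T_n$ recursively. Put $\Theta=C_1\|\cL^{-1}\|$. By induction, the norm of $T_n$ is at most the coefficient of $\varepsilon^n$ in the series $y(\varepsilon)$ defined by
\begin{equation}\label{major}
y=(1+\Theta)\varepsilon+\frac{\Theta C_2y^2}{1-C_2y},\qquad y(0)=0 .
\end{equation}
With $z=(1+\Theta)C_2\varepsilon$, the solution is
\[
C_2\,y=\frac{2z}{1+z+\sqrt{(1+z)^2-4(1+\Theta)z}} .
\]
The two branch points are real and larger than $1/(2+4\Theta)$. The series has nonnegative coefficients, and it converges at $z=1/[4(1+\Theta)]$ with $C_2y\le2z<1$. The bound in Eq.~\eqref{series} thus holds with
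\begin{equation}\label{radius}
\varepsilon_0=\frac{1}{4C_2(1+\Theta)^2},\qquad C=2(1+\Theta)\varepsilon_0 .
\end{equation}
Absolute convergence shows that the sum solves Eq.~\eqref{main}. Substitution gives the series for $c$ and $\sigma$.

The derivative of $\cF$ with respect to $\Delta$ vanishes at the origin. After reducing $\varepsilon_0$ if necessary, $\cL^{-1}\cF$ is a contraction on a small ball that contains the solution. This gives uniqueness. We may also require $\|\sigma-\sigma_0\|<\sigma_0$. If $\{\sigma,c\}=0$, then $2\sigma_0c=-\{\sigma-\sigma_0,c\}$, which forces $c=0$. By Eq.~\eqref{dG} this proves the last statement.
\end{proof}

\subsection{Derivative expansion}

For plane wave backgrounds $b_i$ with momenta $P_i$, the coefficient $T_n$ is a vertex function $T_n(p;P_1,\dots,P_n)$. Its Taylor expansion in the $P_i$, at fixed amplitudes, is the derivative expansion. Let $\Delta^{(N)}$ be the sum over all $n$ of the terms of degree less than $N$ in the $P_i$. The dependence on the quark momentum $p$ is kept exactly. Let $\|b\|_Q$ be the norm $\|b\|$ with each mode weighted by $e^{|P|/Q}$.

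\begin{theorem}\label{T2}
Assume (A) and (B). If $j\ne0$, assume also that $D_{\mu\nu}$ extends to a bounded holomorphic function on a tube around real momenta. There are $\delta,\varepsilon_1,C>0$ such that every $T_n$ is holomorphic for $|\im p|+\sum_i|\im P_i|<\delta$ and is bounded there by $C\varepsilon_1^{-n}\prod_i\|b_i\|$. If $\|b\|_Q\le\varepsilon_1/2$, then for every $N\ge1$
\begin{equation}\label{gevrey}
\|\Delta-\Delta^{(N)}\|\le3C\,N!\,(2Q/\delta)^N .
\end{equation}
For $Q\le\delta/2$ and $N=\lfloor\delta/2Q\rfloor$, the error is at most
\begin{equation}\label{expo}
3e^2C\,(\delta/2Q)^{1/2}\,e^{-\delta/2Q}.
\end{equation}
The same estimates hold for $c$ and $\sigma$.
\end{theorem}

\begin{proof}
First take a constant flavor singlet field $v_\mu=w_\mu$, with the other fields zero. For real $w$, the function $S_0(p+w)$ solves Eq.~\eqref{main}, with $c=0$. For small $w$ the corresponding $\Delta$ is small, by uniform continuity, so it equals the series of Theorem~\ref{T1}. That series is holomorphic in $w$. Translating $p$ then shows that $S_0$ extends to a bounded holomorphic function on a tube. The functions $\omega^{-1}$ and $p_\mu\omega^{-1}$ also extend, for $|\im p|<\Lambda/2$, with uniform bounds in the norms used above.

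The recursion expresses $T_n$ as a finite sum of terms. Each is built from these three functions, the sources, convolutions with $D$, momentum integrals and factors $\cL^{-1}$. Write $p=k+w$ with $k$ real, and shift the loop momenta along with it. The argument of $D$ in the convolutions stays real. The three functions are evaluated at real momenta shifted by $w$ and by partial sums of the $P_i$. If $|\im w|+\sum_i|\im P_i|<\delta$, all these arguments have imaginary part less than $\delta$. Complex arguments of $D$ occur only in the source $\eta[j]$, which is covered by the extra assumption.

Each $\cL$ is continued in the form \eqref{Ldef}. By Cauchy's estimate it differs in norm by $O(\delta)$ from its value at the real parts of the momenta, uniformly in those real parts. For small $\delta$, Lemma~\ref{L2} gives a holomorphic inverse of norm at most $2\|\cL^{-1}\|$. Every term is therefore holomorphic, and the majorant \eqref{major} applies with larger constants. This proves the first statement, also for $c$ and $\sigma$.

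Now let the momenta be real. Put $M_n=C\varepsilon_1^{-n}\prod_i\|b_i\|$ and $\zeta=2\sum_i|P_i|/\delta$. The function $z\mapsto T_n(p;zP_1,\dots,zP_n)$ is bounded by $M_n$ for $|z|<2/\zeta$, and also at $z=1$. Its Taylor term of degree $k$ is at most $M_n(\zeta/2)^k$.

If $\zeta\le1$, the terms with $k\ge N$ sum to at most $2M_n\zeta^N$. If $\zeta>1$, the function and its Taylor polynomial together are at most $M_n[1+\sum_{k<N}(\zeta/2)^k]\le3M_n\zeta^N$. In both cases the remainder is at most $3M_n\zeta^N$.

Next use $(\sum_i|P_i|)^N\le N!\,Q^N\prod_ie^{|P_i|/Q}$ and sum over the modes and over $n$. This gives Eq.~\eqref{gevrey}, because $\sum_{n\ge1}(\|b\|_Q/\varepsilon_1)^n\le1$. Equation~\eqref{expo} follows from $N!\le eN^{N+1/2}e^{-N}$.
\end{proof}

The extra assumption holds, for example, for a Gaussian kernel with $d_T=d_L$, and for $d_T\propto k^2e^{-k^2/k_0^2}$ with $d_L=0$. The weighted norm is finite for real analytic periodic profiles, with $Q$ proportional to their inverse length scale.

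\subsection{Integrating out the pion}

One may try to eliminate the pion as well, which leaves only multi-quark interactions. This amounts to taking $\kappa=0$ and $\Omega=1$ at fixed $m>0$. Let $\mathcal V$ be any bounded operator on $L^2$, such as $\eta[j]$ or an external source. With $S^{-1}=i\gp+\Sigma$, the equation is
\begin{equation}\label{nopi}
\Sigma=m+\mathcal V+\eta\big[(i\gp+\Sigma)^{-1}\big].
\end{equation}
In this subsection $\|\mathcal V\|$ and $\|\Sigma\|$ are operator norms, and $\re\Sigma=(\Sigma+\Sigma^\dagger)/2$.

\begin{theorem}\label{T3}
Assume (A) and (B). For $\|\mathcal V\|<m$, Eq.~\eqref{nopi} has exactly one bounded solution with $\re\Sigma$ bounded below by a positive constant. Its Taylor series in $\mathcal V$ converges on this ball. Along $\mathcal V=it\gamma_5\tau_3$ the radius of convergence in $t$ is exactly $m$.
\end{theorem}

\begin{proof}
The existence argument is that of Helton, Rashidi Far and Speicher \cite{HRS}, applied to the self-energy. It uses the Earle--Hamilton theorem \cite{EH}: a holomorphic map of a bounded domain in a Banach space into itself, whose image stays a positive distance from the boundary, has a unique fixed point, and the iterates converge to it.

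The representation $\eta[X]=\int_kD_{\mu\nu}(k)\gamma_\mu e^{ik\cdot x}Xe^{-ik\cdot x}\gamma_\nu$ shows that $\eta$ preserves positivity and has norm at most $\bar d=\int_kd$. Let $\|\mathcal V\|\le m-\epsilon$ and $L>2m+2\bar d/\epsilon$. The right side of Eq.~\eqref{nopi} maps the domain $\{\re\Sigma>\epsilon/2,\ \|\Sigma\|<L\}$ into the set $\{\re\Sigma\ge\epsilon,\ \|\Sigma\|\le2m+2\bar d/\epsilon\}$. Existence and uniqueness follow, since $\epsilon$ can be taken small and $L$ large. The iterates are uniformly bounded holomorphic functions of $\mathcal V$. So is their limit, which proves convergence of the Taylor series.

For $\mathcal V=0$ and mass $\mu>0$, iteration gives a solution $i\gp\,(A_\mu-1)+B_\mu$. By the preceding paragraph, $B_\mu(0)$ is holomorphic for $\re\mu>0$. We claim that $B_\mu\to B$ as $\mu\downarrow0$.

Apply Theorem~\ref{T1} with $\chi=\mu$ and the other fields zero. Uniqueness and the symmetries (flavor rotations, $O(4)$ and $\Delta\to\gamma_5\Delta^\dagger\gamma_5$) give a solution of the same form, with real coefficients and $c=0$. Its scalar part $B'$ tends uniformly to $B$ and obeys $B'=\mu+d*(s'^2B')$, where $s'\le2s$ for small $\mu$. Choose a ball outside which $4\bar d s^2\le1/2$. For small $\mu$, $B'$ is positive inside this ball. Iterating the contribution from outside gives a convergent series with nonnegative terms, so $B'\ge\mu$ everywhere. By uniqueness $B'=B_\mu$, which proves the claim.

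For real $t$, write $m+it\gamma_5\tau_3=\mu e^{i\theta\gamma_5\tau_3}$ with $\mu=(m^2+t^2)^{1/2}$. A global chiral rotation gives $\Sigma=i\gp\,(A_\mu-1)+B_\mu e^{i\theta\gamma_5\tau_3}$. Its scalar part at $p=0$ is
\[
\frac{m\,B_\mu(0)}{\sqrt{m^2+t^2}} .
\]
This identity extends to the disc $|t|<m$, where $\re\mu>0$. The expression diverges as $t\to im$ along the imaginary axis, because $B_\mu(0)\to B(0)>0$.
\end{proof}

A large constituent mass is therefore not sufficient for a convergent expansion near the chiral limit. The pion must be retained, and by Theorem~\ref{T1} no other meson needs to be.

\subsection{Leading terms of the complete effective model}

By Eq.~\eqref{dG}, the part of the action that contains quarks is
\begin{equation}
\Gamma[U,j]-\Gamma[U,0]=-N_c\int_0^1dt\,\Tr\big[S^{-1}(v,a,\chi,tj)\,j\big].
\end{equation}
Theorem~\ref{T1} bounds all its coefficients. The $2n$-quark couplings are of order $N_c^{1-n}$, as expected \cite{Witten,B16}.

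Consider the terms of $T_1$ with no derivative. The shift $p\to p+v$ used in Theorem~\ref{T2} shows that the vector vertex is $\partial S_0^{-1}/\partial p_\mu$. This holds for each flavor entry, because $T_1$ acts on all of them in the same way.

For constant $a$, the first order changes of $R$ and $\bar R$ are $\pm\gamma_5\,a\cdot\partial r$, and they cancel in $c$. The equation to be solved is then $(1-K_0+\kappa N_0)Y=i\gamma\cdot a$. Every iterate $K_0^n[\gamma_\mu]$ is traceless. It therefore lies in $\ker\ell$ and is annihilated by $N_0$. Hence the axial vertex is
\begin{equation}\label{axial}
\Gamma_{5\mu}(p)=\sum_{n\ge0}K_0^n[i\gamma_\mu](p)\,\gamma_5 .
\end{equation}
This series is independent of $\kappa$ and $\Lambda$. By Lemma~\ref{L1} it converges geometrically, uniformly in $p$, however strong the coupling. It is the regular part of the ladder axial vertex studied in Ref.~\cite{CRS}.

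Collecting the leading terms, with $\psi_1$ in the rotated frame,
\begin{align}\label{lead}
\Gamma[U,j]-\Gamma[U,0]={}&\int_x\bar\psi_1\Big[S_0^{-1}+v_\mu\frac{\partial S_0^{-1}}{\partial p_\mu}
+a_\mu\Gamma_{5\mu}+\cL^{-1}\chi\Big]\psi_1\nonumber\\
&-\frac{N_c}{2}\Tr\Big(j\,\cL^{-1}(\eta+\kappa\Pi_0)[j]\Big)+\dots
\end{align}
By Theorem~\ref{T2}, the omitted part of the two-quark kernel is $O(\|b\|_Q^2+Q\|b\|_Q)$. The term $\cL^{-1}\chi$ contains the sigma term coupling. The second line sums the four-quark polarization chain in all channels. Its one-loop term corresponds to the NJL and vector NJL couplings of Ref.~\cite{B16}.

By $O(4)$ covariance, $\Gamma_{5\mu}(0)=iF\gamma_\mu\gamma_5$ for a number $F$. Suppose $A(0)>0$ and absorb this factor in the quark field. To first order in the quark momentum, $v$ and $a$, the chirally symmetric two-quark terms become
\begin{equation}
\bar\psi_1\big[\gamma_\mu(\partial_\mu+iv_\mu)+M+ig_A\gamma_\mu\gamma_5a_\mu\big]\psi_1,
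\qquad M=\frac{B(0)}{A(0)},\quad g_A=\frac{F}{A(0)} .
\end{equation}
This is the form used in Refs.~\cite{MG,Weinberg}. The two-pion vector coupling is exactly one, as the Ward identity requires. The one-loop expression for $g_A$ in Ref.~\cite{B16} corresponds to the term $n=1$ of Eq.~\eqref{axial}.

\section{Summary}

The effective action of the global color model for pions and constituent quarks was constructed to all orders in the fields. The pion structure and the vector and axial channels were retained. Positivity of the gluon kernel leaves the Goldstone mode as the only soft mode of the polarization kernel. Once this mode is made an explicit field, the series of effective couplings converges, uniformly in the Euclidean momenta and in the chiral limit. The derivative expansion reproduces it with the error bounds \eqref{gevrey} and \eqref{expo}. Without an explicit pion, the radius of convergence in the sources is exactly $m$.

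These results concern the model with a regulated kernel and a chirally broken vacuum, whose existence was assumed. They do not include meson loops, which are of higher order in $1/N_c$, and they do not establish convergence for QCD itself. The radius is controlled by the norm of one linear operator, through Eq.~\eqref{radius}, but it was not evaluated. Whether physical quark masses and hadronic momenta lie inside it is a numerical question that remains open.

\begin{thebibliography}{99}
\bibitem{MG} A. Manohar and H. Georgi, Nucl. Phys. B 234 (1984) 189.
\bibitem{Weinberg} S. Weinberg, Phys. Rev. Lett. 105 (2010) 261601.
\bibitem{GCM} R. T. Cahill and C. D. Roberts, Phys. Rev. D 32 (1985) 2419; C. D. Roberts, R. T. Cahill and J. Praschifka, Ann. Phys. 188 (1988) 20.
\bibitem{Tandy} P. C. Tandy, \emph{Hadron physics from the global color model of QCD}, arXiv:nucl-th/9705018.
\bibitem{FM} M. R. Frank and T. Meissner, \emph{Low-energy QCD: chiral coefficients and the quark-quark interaction}, arXiv:nucl-th/9511016.
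\bibitem{WKWX} Q. Wang, Y.-P. Kuang, X.-L. Wang and M. Xiao, \emph{Derivation of the effective chiral Lagrangian for pseudoscalar mesons from QCD}, arXiv:hep-ph/9903201.
\bibitem{B16} F. L. Braghin, \emph{Quark and pion effective couplings from polarization effects}, arXiv:1601.04916.
\bibitem{B24} F. L. Braghin, \emph{Symmetry breaking effects in pion couplings to constituent quark currents}, arXiv:2412.15104.
\bibitem{Meissner} T. Meissner, \emph{The convergence radius of the chiral expansion in the Dyson--Schwinger approach}, arXiv:hep-ph/9405289.
\bibitem{Chang} L. Chang et al., \emph{Dynamical chiral symmetry breaking and a critical mass}, arXiv:nucl-th/0605058.
\bibitem{ARoberts} A. Roberts, \emph{Existence of decreasing Nambu solutions to the rainbow-ladder gap equation of QCD by cone compression}, arXiv:2601.11752.
\bibitem{BW} T. L. Bell and K. G. Wilson, Phys. Rev. B 11 (1975) 3431.
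\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, \emph{Stability of the matrix Dyson equation and random matrices with correlations}, arXiv:1604.08188.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966).
\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, \emph{Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, arXiv:math/0703510.
\bibitem{EH} C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. 16 (1970) 61.
\bibitem{Witten} E. Witten, Nucl. Phys. B 160 (1979) 57.
\bibitem{CRS} L. Chang, C. D. Roberts and S. M. Schmidt, \emph{Dressed-quarks and the nucleon's axial charge}, arXiv:1207.5300.
\end{thebibliography}

\end{document}
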